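\documentclass[onecolumn,11pt,a4paper,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Msf}{M^*_{\mathrm{sf}}}
\newcommand{\Mj}{M^*_{\mathrm{joint}}}
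\newcommand{\Xa}{\Xi_{\mathrm{a}}}
\newcommand{\Xc}{\Xi_{\mathrm{c}}}

\begin{document}
\title{Common-Message Broadcast Channels with Stop Feedback:
The Exact Second-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest number of messages that a variable-length
stop-feedback code can deliver to all $K$ receivers of a discrete
memoryless broadcast channel with average blocklength $\ell$ and error
probability $\epsilon$. Trillingsgaard, Yang, Durisi, and Popovski
(2018) gave upper and lower bounds on the coefficient of $\sqrt{\ell}$
in the expansion of its logarithm. Their bounds meet only in special
cases, and their converse needs an inequality between the capacities of
the component channels. We determine the coefficient for every channel
in their model, without that inequality. The result also covers
correlated outputs, nonunique optimal input distributions, and vanishing
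variances, provided that time division among proper subsets of the
receivers does not achieve capacity. If the error constraint is imposed
on all receivers jointly, it covers every channel of positive capacity.
The coefficient is given by the least mean time that a path with
velocity in the mutual-information region needs to dominate a Gaussian
vector, and it can be computed by convex programming. For a class of
channels that includes binary-input examples, it lies strictly between
the two earlier constants.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} encoder sends one message to $K$ decoders over a
discrete memoryless broadcast channel with component channels
$W_1,\dots,W_K$. The capacity of this common-message channel (CM-DMBC) is
\begin{equation}
C=\max_P\min_{k} I(P,W_k).
\end{equation}
With fixed-length codes and no feedback, the problem is that of a
compound channel, whose second-order term was found by Polyanskiy
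\cite{Pol13}. Codes that let each decoder listen for as long as it needs
were studied to first order by Shulman and Feder \cite{SF00}.

In a variable-length stop-feedback (VLSF) code, each decoder announces
when it has finished, and the transmission ends with the last
announcement. Let $\Msf(\ell,\epsilon)$ be the largest size of such a
code with average blocklength $\ell$ and error probability $\epsilon$ at
each decoder. For $K=1$, Polyanskiy, Poor, and Verd\'u \cite{PPV11}
proved that
$\log\Msf(\ell,\epsilon)=C\ell/(1-\epsilon)+O(\log\ell)$.
Trillingsgaard, Yang, Durisi, and Popovski \cite{TYDP15,TYDP18}
discovered that a square-root term can reappear when $K\geq2$. Their
main theorem \cite[Th.~5]{TYDP18} concerns a class of channels that we
call \emph{regular} (see Section~\ref{sec:model}), and states that
\begin{equation}\label{eq:old}
\frac{C\ell}{1-\epsilon}-\Xa\sqrt{\frac{V\ell}{1-\epsilon}}+o(\sqrt\ell)
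\leq\log\Msf(\ell,\epsilon)\leq
\frac{C\ell}{1-\epsilon}-\Xc\sqrt{\frac{V\ell}{1-\epsilon}}+o(\sqrt\ell).
\end{equation}
The constants $V$, $\Xa$, and $\Xc$ are recalled in
Section~\ref{sec:asymp}. The upper bound requires the component
capacities $C_1\geq\dots\geq C_K$ to satisfy
\begin{equation}\label{eq:oldcond}
\frac1{C_i}+\frac{i}{C_K}>\frac iC,\qquad i=1,\dots,K-1.
\end{equation}
The two constants agree under symmetry conditions
\cite[Cor.~7]{TYDP18}. Time-varying input distributions improve the
lower bound \cite[Th.~8]{TYDP18}, and they reach $\Xc$ for certain
channels with a time-sharing structure \cite[Cor.~9]{TYDP18}.

Later work has concentrated on full feedback. For two decoders, full
feedback removes the square-root term \cite{TYDP18b}. Bounds on the
error exponent were given by Truong and Tan \cite{TT17}. For one
decoder, Yavas \cite{Yav26} recently determined the coefficient of
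$\log\ell$. To our knowledge, the gap in \eqref{eq:old} has remained
open outside the cases just listed.

\subsubsection*{Contribution}
We determine the coefficient of $\sqrt\ell$ for every regular channel,
whether or not \eqref{eq:oldcond} holds, and for a large class of other
channels, including all binary-input ones (Theorem~\ref{thm:main}). The
coefficient is a limit of finite convex programs
(Proposition~\ref{prop:convex}). In general, neither side of
\eqref{eq:old} is tight (Proposition~\ref{prop:compare}). When
\eqref{eq:oldcond} fails, even the dependence on $\epsilon$ can differ
from that in \eqref{eq:old} (Corollary~\ref{cor:two}).

The main new ingredient is the converse. In \cite{TYDP18}, the
probability that all decoders finish by time $t$ is bounded by
optimizing the codeword type separately for each $t$. However, one
codeword must serve all $t$, and changing its type along the way costs
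information. An i.i.d.\ auxiliary output distribution does not register
this cost. We use piecewise i.i.d.\ distributions that follow the local
type of the codeword, and show that every codeword then traces a path in
a certain control problem. A second argument shows that the decoders
cannot profit from giving up on unfavorable noise. For achievability, we
adapt the time-varying scheme of \cite[Th.~8]{TYDP18} and add a random
choice of the set of decoders to be served.

\subsubsection*{Notation}
Logarithms are natural, and $\cK=\{1,\dots,K\}$. Vectors are in
boldface, $\one$ is the all-one vector, and inequalities between vectors
hold entrywise. We write $a^+=\max\{a,0\}$ and $a^-=(-a)^+$. The type of
a string $x^t$ is $P_{x^t}$. The standard Gaussian density and
distribution function are $\phi$ and $\Phi$. The letter $c$ denotes a
positive constant that may change from line to line and, unless stated
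otherwise, depends only on the channel.

\section{System Model}\label{sec:model}
A CM-DMBC is a memoryless channel $W(y_1,\dots,y_K|x)$ with finite
alphabets $\cX,\mathcal Y_1,\dots,\mathcal Y_K$ and marginals $W_k$. It
has \emph{independent outputs} if $W=\prod_kW_k$. We assume throughout
that $C>0$. For an input distribution $P$, let
\[
\imath_{P,k}(x;y)=\log\frac{W_k(y|x)}{PW_k(y)},\qquad I_k(P)=I(P,W_k),
\]
and define the conditional covariance matrix
\[
\mathsf V(P)=\sum_{x:P(x)>0}P(x)\,
\mathrm{Cov}\big[(\imath_{P,k}(x;Y_k))_{k\in\cK}\,\big|\,X=x\big],
\]
with diagonal entries $V_k(P)$. Since $P(x)W_k(y|x)\leq PW_k(y)\leq1$,
\begin{equation}\label{eq:ibound}
|\imath_{P,k}(x;y)|\leq\log\frac1{P(x)}+c
\qquad\text{whenever }P(x)W_k(y|x)>0.
\end{equation}
Hence $\mathsf V(\cdot)$ is continuous, and therefore bounded, on the
whole simplex.

For a nonempty set $S\subseteq\cK$, let $\bI_S(P)=(I_k(P))_{k\in S}$,
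let $\mathsf V_S(P)$ be the corresponding submatrix of $\mathsf V(P)$,
and put
\[
C_S=\max_P\min_{k\in S}I_k(P),\qquad
\cR_S=\{\br\in\R^S:\ \mathbf0\leq\br\leq\bI_S(P)\text{ for some }P\}.
\]
The set of maximizers in the definition of $C_S$ is denoted by $\Pi_S$.
The region $\cR_S$ is compact, is convex by the concavity of mutual
information, and contains $C_S\one$. We write $C_k=C_{\{k\}}$ and use
the convention $1/C_\emptyset=0$.

A channel is \emph{regular} if it meets the standing assumptions of
\cite{TYDP18}: the outputs are independent, $\Pi_\cK$ consists of a
single distribution $P^*$, this distribution has full support, and
$I_k(P^*)=C$ and $V_k(P^*)>0$ for all $k$. We assume regularity only
where we say so.

\begin{definition}[\cite{TYDP18}]
An $(\ell,M,\epsilon)$-VLSF code consists of:
\begin{enumerate}
\item common randomness $U$, independent of the message $J$, which is
uniform on $\{1,\dots,M\}$;
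\item channel inputs $X_t=f_t(U,J)$, $t\geq1$;
\item for each $k$, a stopping time $\tau_k\geq0$ of the filtration
$\sigma(U,Y_k^t)$, such that $\tau=\max_k\tau_k$ satisfies
$\E[\tau]\leq\ell$;
\item estimates $\hat J_k=g_k(U,Y_k^{\tau_k})$ with
$\PP[\hat J_k\neq J]\leq\epsilon$ for each $k$.
\end{enumerate}
\end{definition}

The largest $M$ for which such a code exists is $\Msf(\ell,\epsilon)$.
We write $\Mj(\ell,\epsilon)$ for the largest $M$ under the stronger
constraint $\PP[\hat J_k\neq J\text{ for some }k]\leq\epsilon$. Since
the inputs do not depend on the feedback, we regard the outputs as
defined for all $t$.

The definition in \cite{TYDP18} restricts $U$ to $K+1$ values. As noted
there, this does not change the problem. Indeed, the vector formed by
$\E[\tau]$ and the error probabilities is a finite convex combination of
its conditional values given $U$. Minimizing $\E[\tau]$ over the weights
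with the error probabilities fixed is a linear program with at most
$K+1$ equality constraints, so it has a solution with at most $K+1$
nonzero weights.

\section{Main Results}
\subsection{Nonasymptotic Achievability Bound}
The following is a variant of the threshold bounds
\cite[Th.~3]{PPV11} and \cite[Th.~1]{TYDP18}. As in
\cite{Pol13,TYDP18}, the codewords start with a constant-composition
block.

\begin{theorem}\label{thm:ach}
Fix a nonempty $S\subseteq\cK$, $\gamma>0$, a type $P_0$ of strings of
length $n_0$, and input distributions $P^{(t)}$, $t\geq1$, with
$P^{(t)}=P_0$ for $t\leq n_0$. Let $X^{n_0}$ be uniform over the strings
of type $P_0$, and draw $X_t\sim P^{(t)}$ independently for $t>n_0$. Set
\[
\Lambda_k(t)=\sum_{i=1}^t\imath_{P^{(i)},k}(X_i;Y_{k,i}),\qquad
\bar\tau=\max_{k\in S}\,\inf\{t:\Lambda_k(t)\geq\gamma\}.
\]
If $\E[\bar\tau]<\infty$, then for every $M$ there is a code with
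$\E[\tau]\leq\E[\bar\tau]$ in which each decoder in $S$ errs with
probability at most $M(n_0+1)^{|\cX|}e^{-\gamma}$.
\end{theorem}
\begin{IEEEproof}
Let $U$ consist of $M$ independent copies of $X^\infty$. Decoders
outside $S$ stop at time $0$. Decoder $k\in S$ evaluates the sum
defining $\Lambda_k$ for each codeword, stops when one of the sums
reaches $\gamma$, and outputs a corresponding message. Then
$\tau\leq\bar\tau$.

Suppose first that the letters of a wrong codeword were independent with
laws $P^{(t)}$. Given $Y_k^\infty$, the exponential of its sum would be
a nonnegative martingale of mean one, and would reach $e^\gamma$ with
probability at most $e^{-\gamma}$. The actual law of the codeword is
obtained by conditioning on the type of its first $n_0$ letters, an
event of probability at least $(n_0+1)^{-|\cX|}$. A union bound over the
wrong codewords completes the proof.
\end{IEEEproof}

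\subsection{Nonasymptotic Converse Bound}
Let $\cQ_k$ be a finite set of probability measures on
$\mathcal Y_k^\infty$. For $Q\in\cQ_k$, write $Q(y^t)$ for the
probability of the prefix $y^t$, and put
\begin{equation}\label{eq:served}
\Lambda_k^Q(t)=\log\frac{\prod_{i=1}^tW_k(Y_{k,i}|X_i)}{Q(Y_k^t)},
\qquad
\hS=\big\{k:\ \Lambda_k^Q(\tau_k)\geq\gamma\text{ for all }Q\in\cQ_k\big\},
\end{equation}
with $\Lambda_k^Q(0)=0$. We call $\hS$ the \emph{served set}. The next
bound is of the same information-spectrum type as
\cite[Lem.~2]{TYDP18}.

\begin{theorem}\label{thm:conv}
For every code with $M$ messages, every $\gamma>0$, and every $k$,
\[
\PP[\hat J_k=J,\ k\notin\hS]\leq|\cQ_k|\,e^\gamma/M.
\]
\end{theorem}
\begin{IEEEproof}
Fix $Q\in\cQ_k$ and $U=u$. The strings at which decoder $k$ stops form a
prefix-free set. Let $\mathcal D_j$ be the set of those decoded as $j$.
Then
\[
\PP[\hat J_k=J,\ \Lambda^Q_k(\tau_k)<\gamma\mid U=u]
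\leq\frac1M\sum_{j=1}^M\sum_{y\in\mathcal D_j}e^\gamma Q(y)
\leq\frac{e^\gamma}M.
\]
Average over $u$ and sum over $Q$.
\end{IEEEproof}

Auxiliary distributions indexed by types are standard in second-order
converses \cite{Hay09,TT13} and are used in \cite{TYDP18}. We shall take
$\cQ_k$ to consist of piecewise i.i.d.\ measures with up to
$(\log M)^{1/4}$ pieces. As in universal coding of piecewise stationary
sources \cite{Mer93}, each piece has only a logarithmic description
cost.

\subsection{Asymptotic Expansion}\label{sec:asymp}
The second-order term is built from two objects. The first describes how
information reaches a set $S$ of decoders near the end of the
transmission.

\begin{definition}
An \emph{$S$-path} is a continuous, piecewise linear map
$\bz:\R\to\R^S$ with finitely many pieces such that
\begin{enumerate}
\item every slope belongs to $\cR_S$;
\item $\bz(s)=C_Ss\one$ for all sufficiently negative $s$;
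\item the slope is $C_S\one$ for all sufficiently large $s$.
\end{enumerate}
For $P\in\Pi_S$, let $\bZ\sim\mathcal N(\mathbf0,\mathsf V_S(P)/C_S)$,
possibly degenerate, and let $F(\bv)=\PP[\bZ\leq\bv]$. Define
\begin{equation}\label{eq:theta}
T_\bz=\min\{s:\bz(s)\geq\bZ\},\qquad
\theta_S(P)=\inf_{\bz}\E[T_\bz],\qquad
\theta_S=\inf_{P\in\Pi_S}\theta_S(P),
\end{equation}
where $\bz$ ranges over the $S$-paths. Set $\theta_\emptyset=0$.
\end{definition}

Paths are nondecreasing, so $\PP[T_\bz\leq s]=F(\bz(s))$. To interpret
\eqref{eq:theta}, let $\lambda=\log M$. At time
$\lambda/C_S+s\sqrt\lambda$, decoder $k$ has collected about
$\lambda+\sqrt\lambda\,(z_k(s)-Z_k)$ nats. Thus $T_\bz$ is the rescaled
time at which the last decoder in $S$ finishes.

The second object describes which sets of decoders are worth serving.

\begin{definition}
A \emph{cover} is a family of weights $w_S\geq0$, indexed by the
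nonempty $S\subseteq\cK$, with $\sum_{S\ni k}w_S\geq1$ for all $k$. Its
\emph{cost} is $\sum_Sw_S/C_S$. It is \emph{optimal} if its cost is
$1/C$. The \emph{trivial} cover has $w_\cK=1$ and all other weights
zero. For $\epsilon\in(0,1)$, let
\begin{equation}\label{eq:Theta}
\Theta_\epsilon=\min\Big\{\sum_Sw_S\theta_S:\ w\text{ is an optimal
cover and }\sum_Sw_S\leq\frac1{1-\epsilon}\Big\}.
\end{equation}
\end{definition}

Covers are a form of the balanced collections of cooperative game theory
\cite{Sha67}. No cover costs less than $1/C$
(Lemma~\ref{lem:cover}), and the trivial cover is feasible in
\eqref{eq:Theta}. A nontrivial optimal cover exists only if capacity can
be achieved by time division among proper subsets of the decoders. We
shall use the following two conditions.
\begin{itemize}
\item \emph{Condition 1:} the trivial cover is the only optimal cover.
\item \emph{Condition 2:} the outputs are independent, and $I_k(P)=C$
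for all $k\in\cK$ and all $P\in\Pi_\cK$.
\end{itemize}
Under Condition~1, $\Theta_\epsilon=\theta_\cK$. Every regular channel
satisfies Condition~2.

\begin{theorem}\label{thm:main}
Let $C>0$ and $\epsilon\in(0,1)$. If Condition~1 or Condition~2 holds,
then
\begin{equation}\label{eq:main}
\log\Msf(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}
-\Theta_\epsilon\sqrt{\frac{C^3\ell}{1-\epsilon}}+o(\sqrt\ell).
\end{equation}
For every CM-DMBC with $C>0$, the right-hand side of \eqref{eq:main} is
achievable, and
\begin{equation}\label{eq:joint}
\log\Mj(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}
-\theta_\cK\sqrt{\frac{C^3\ell}{1-\epsilon}}+o(\sqrt\ell).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\ell^*(M)$ be the infimum of the $\ell$ for which an
$(\ell,M,\epsilon)$-VLSF code exists, and let $\lambda=\log M$.
Appendices~\ref{app:conv} and~\ref{app:ach} prove the lower and the
upper bound in
\begin{equation}\label{eq:length}
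\ell^*(M)=(1-\epsilon)\Big(\frac\lambda C+\Theta_\epsilon\sqrt\lambda\Big)
+o(\sqrt\lambda).
\end{equation}
The upper bound uses neither condition. The appendices also prove
\eqref{eq:length} for the joint constraint and every channel, with
$\theta_\cK$ in place of $\Theta_\epsilon$. For
$M=\Msf(\ell,\epsilon)$ we have $\ell^*(M)\leq\ell\leq\ell^*(M+1)$.
Solving for $\lambda$ gives \eqref{eq:main}, and \eqref{eq:joint}
follows in the same way.
\end{IEEEproof}

Condition~1 is implied by \eqref{eq:oldcond}, and it can fail only if
some input letter looks like pure noise to some decoder.

\begin{proposition}\label{prop:cond}
Condition~1 holds in each of the following cases.
\begin{enumerate}
\item $W_k(\cdot|x)\neq PW_k$ for all $x\in\cX$, $k\in\cK$, and
$P\in\Pi_\cK$. This includes all channels with $|\cX|=2$.
\item The inequalities \eqref{eq:oldcond} hold.
\end{enumerate}
\end{proposition}
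\begin{IEEEproof}
See Appendix~\ref{app:cond}.
\end{IEEEproof}

For two decoders with independent outputs, no further assumption is
needed.

\begin{corollary}\label{cor:two}
If $K=2$ and the outputs are independent, then \eqref{eq:main} holds with
\[
\Theta_\epsilon=
\begin{cases}
\theta_\cK,&\text{if }1/C_1+1/C_2>1/C,\\[2pt]
\dfrac{(1-2\epsilon)^+}{1-\epsilon}\,\theta_\cK,&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
The first case is \eqref{eq:oldcond}. In the second,
$1/C_1+1/C_2=1/C$ by Lemma~\ref{lem:cover}, so $C_1,C_2>C$. If some
$P\in\Pi_\cK$ had $I_1(P)>C$, then mixing it with a small amount of a
maximizer of $I_2$ would raise both mutual informations above $C$. The
same argument applies to $I_2$, so Condition~2 holds. A cover costs
$(w_{\{1\}}+w_\cK)/C_1+(w_{\{2\}}+w_\cK)/C_2$. It is therefore optimal
exactly when $w_{\{1\}}=w_{\{2\}}=1-w_\cK$. The weight constraint in
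\eqref{eq:Theta} then reads $w_\cK\geq(1-2\epsilon)/(1-\epsilon)$.
Finally, $\theta_{\{k\}}=0$ by Lemma~\ref{lem:path}.
\end{IEEEproof}

The optimization in \eqref{eq:theta} becomes convex when a path is
described by the quantiles of $T_\bz$.

\begin{proposition}\label{prop:convex}
For $P\in\Pi_S$ and an integer $N\geq2$, let $\theta_{S,N}(P)$ be the
infimum of $\frac1N\sum_{j=1}^{N-1}t_j$ over all
$t_0\leq\dots\leq t_{N-1}$ and $\bv_0,\dots,\bv_{N-1}\in\R^S$ such that
\[
\bv_0=C_St_0\one,\qquad
\bv_j-\bv_{j-1}\in(t_j-t_{j-1})\cR_S,\qquad
F(\bv_j)\geq j/N\qquad(1\leq j<N).
\]
This is a convex program, and
$|\theta_{S,N}(P)-\theta_S(P)|\leq c/\sqrt N$ for all $N\geq c$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

We now compare Theorem~\ref{thm:main} with \eqref{eq:old}. For a regular
channel, let $V_k=V_k(P^*)$, $V=(\prod_kV_k)^{1/K}$, and
$\varrho_k=\sqrt{V_k/V}$. For $\bv\in\R^{\cX}$ with $\sum_xv_x=0$, let
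$\nabla I_k(\bv)=\sum_xv_xD(W_k(\cdot|x)\|P^*W_k)$. With
$\xi_1,\dots,\xi_K$ independent standard Gaussian variables, the
constants of \cite[Th.~5]{TYDP18} are
\begin{align}
\Xa&=\min_\bv\E\Big[\max_k\{\nabla I_k(\bv)+\varrho_k\xi_k\}\Big],
\label{eq:Xa}\\
\Xc&=\int_{-\infty}^\infty\bigg(1\{u>0\}
-\max_\bv\prod_k\Phi\Big(\frac{u+\nabla I_k(\bv)}{\varrho_k}\Big)\bigg)du.
\label{eq:Xc}
\end{align}
Under \eqref{eq:oldcond}, the true constant on the same scale is
$\Xi=\theta_\cK\sqrt{C^3/V}$.

\begin{proposition}\label{prop:compare}
Consider a regular channel for which $\sum_k\eta_k\nabla I_k=0$ for some
probability vector $\be$ with positive entries. Then
$\Xc\leq\Xi\leq\Xa$, and the following hold.
\begin{enumerate}
\item If $\Xc<\Xa$, then $\Xi<\Xa$.
\item If $\Xc<\Xa$, and $P^*$ is the only $P$ with $PW_k=P^*W_k$ for all
$k$, then $\Xc<\Xi$.
\item If $K=2$ and $\nabla I_1\neq0$, then $\Xc<\Xa$ unless $V_1=V_2$
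and $\eta_1=\eta_2$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:compare}. Part~3 is essentially contained in the
proof of \cite[Cor.~7]{TYDP18}.
\end{IEEEproof}

\section{Examples}
\subsection{Binary Symmetric Channels}
Let $Y_k=X\oplus B_k$, $k=1,2$, where $(B_1,B_2)$ is independent of $X$,
has Bernoulli($\alpha$) marginals with $0<\alpha<1/2$, and has
correlation coefficient $\rho$. Condition~1 holds because the input is
binary. Here $\cR_\cK=[0,C]^2$, so the path $Cs\one$ dominates all
others and $\theta_\cK=\E[\max\{Z_1,Z_2\}]/C$. The entries of $\bZ$ have
correlation $\rho$ and variance $V/C$, where
$V=\alpha(1-\alpha)\log^2\frac{1-\alpha}{\alpha}$. Hence
\[
\log\Msf(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}
-\sqrt{\frac{(1-\rho)V\ell}{\pi(1-\epsilon)}}+o(\sqrt\ell).
\]
The case $\rho=0$ is covered by \cite[Cor.~7]{TYDP18}.

\subsection{Asymmetric Channels}
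Let the input be binary, let the outputs be independent, and write
$p=P(1)$. Let $W_2$ be the Z-channel that turns a $1$ into a $0$ with
probability $1/2$. Then $I_2(p)=h(p/2)-p\log2$, where $h$ is the binary
entropy function. Let $W_1$ be the erasure channel with
$I_1(p)=\beta h(p)$, where $\beta=I_2(0.45)/h(0.45)\approx0.32$. These
two concave functions cross at $p=0.45$, with slopes
\[
\beta\log\tfrac{11}9\approx0.065\qquad\text{and}\qquad
\tfrac12\log\tfrac{31}{36}\approx-0.075.
\]
Thus $P^*(1)=0.45$, the channel is regular, and $\be$ is positive with
$\eta_1\neq\eta_2$. Condition~1 holds, and $PW_1$ determines $P$.
Proposition~\ref{prop:compare} gives $\Xc<\Xi<\Xa$. Both bounds in
\eqref{eq:old} are therefore off by a term of order $\sqrt\ell$.

\subsection{A Time-Division Channel}
Let $\cX=\{1,2\}\times\{0,1\}$. On input $(k,b)$, decoder $k$ observes
$b$ through a binary symmetric channel with crossover probability
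$\alpha\in(0,1/2)$, and the other decoder observes an independent fair
bit. We have $I_k(P)\leq P(\{k\}\times\{0,1\})\,(\log2-h(\alpha))$, with
equality exactly when $Y_k$ is uniform. Hence $C_1=C_2=2C$, the channel
is regular with $P^*$ uniform, and \eqref{eq:oldcond} fails. Every path
satisfies $z_1(s)+z_2(s)\leq2Cs$. By the log-concavity of $\Phi$, this
implies $F(\bz(s))\leq F(Cs\one)$, so $\theta_\cK=\sqrt{V/(\pi C^3)}$.
Corollary~\ref{cor:two} yields
\[
\log\Msf(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}
-\frac{(1-2\epsilon)^+}{1-\epsilon}\sqrt{\frac{V\ell}{\pi(1-\epsilon)}}
+o(\sqrt\ell).
\]
In particular, the square-root term vanishes for $\epsilon\geq1/2$.

\section{Conclusion}
We have determined the second-order term for stop-feedback transmission
of a common message over every channel in the model of \cite{TYDP18},
and over many channels outside it. Under Condition~1, a
constant-composition block followed by inputs with a suitably varying
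distribution is second-order optimal.

Two questions remain. For channels that violate both Condition~1 and
Condition~2, we have the exact term under the joint error constraint,
but only an achievability bound under separate constraints. Also, as in
\cite{TYDP18}, our encoder may not change its inputs in response to the
stop signals already received, and our converse does not apply to
encoders that do.

\appendices

\section{Proof of Theorem~\ref{thm:main} (converse)}\label{app:conv}
Let $\lambda=\log M\to\infty$. Take any list of at most $\lambda^{1/4}$
nonempty input strings, with lengths $b_0,\dots,b_L\leq\lambda^2$ and
types $P_0,\dots,P_L$. It generates the measure on
$\mathcal Y_k^\infty$ that starts with
$(P_0W_k)^{b_0}\times\dots\times(P_LW_k)^{b_L}$ and continues with
independent uniform letters. Let $\cQ_k$ be the set of all these
measures. Each is determined by the letter counts of the strings, so
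$|\cQ_k|\leq(\lambda^2+1)^{|\cX|\lambda^{1/4}}$. Define $\hS$ by
\eqref{eq:served} with
\[
\gamma=\lambda-\log\lambda-|\cX|\lambda^{1/4}\log(\lambda^2+1)
=\lambda-o(\sqrt\lambda).
\]
Theorem~\ref{thm:conv} gives
\begin{equation}\label{eq:servedprob}
\PP[\hat J_k=J,\ k\notin\hS]\leq1/\lambda.
\end{equation}

Given $(U,J)$, the input is a fixed sequence $x^\infty$, and $\tau_k$ is
a stopping time of $Y_k^\infty$ alone. The heart of the proof is the
following bound for a single input sequence. In it, $\nu(S)$ is a
first-order price for serving the set $S$.

\begin{lemma}\label{lem:key}
Let $\nu$ be a function on the subsets of $\cK$ with $\nu(\emptyset)=0$
and $\nu(S)\leq1/C_S$, and let
$\sB=\{S\neq\emptyset:\nu(S)=1/C_S\}$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\sB=\{\cK\}$.
\item[(b)] The outputs are independent. Moreover, whenever $k\in S$ and
both $S$ and $S'=S\setminus\{k\}$ belong to $\sB$, we have
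$1/C_{S'}<1/C_S$, and $W_k(\cdot|a)=PW_k$ for all $P\in\Pi_S$, all
$P'\in\Pi_{S'}$, and all letters $a$ with $P'(a)>0$.
\end{enumerate}
Then, uniformly over all fixed sequences $x^\infty$ and all stopping
times $\tau_k$ of $Y_k^\infty$ with finite means,
\begin{equation}\label{eq:key}
\E[\tau]\geq\gamma\,\E[\nu(\hS)]+\sqrt\gamma\,\E[\theta_{\hS}]
-o(\sqrt\gamma).
\end{equation}
\end{lemma}

Steps~1--5 prove the lemma, and Step~6 deduces the converse. We write
\[
G=\frac{\tau-\gamma/C_{\hS}}{\sqrt\gamma}.
\]

\subsection*{Step 1: The lower tail of $G$}
Let $1\leq t\leq\lambda^2$, and let $Q\in\cQ_k$ be generated by the
single string $x^t$. The first $t$ increments of $\Lambda_k^Q$ are
independent. Their means are relative entropies, hence nonnegative, and
sum to $tI_k(P_{x^t})$. Their variances sum to $tV_k(P_{x^t})\leq ct$.
Kolmogorov's maximal inequality gives
\begin{equation}\label{eq:kolm}
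\PP[k\in\hS,\ \tau_k\leq t]\leq\frac{ct}{(\gamma-tI_k(P_{x^t}))^2}
\qquad\text{if }tI_k(P_{x^t})<\gamma.
\end{equation}
Fix $S\neq\emptyset$ and $s>0$. On the event $\{\hS=S,\ G\leq-s\}$ we
have $1\leq\tau\leq t$, where
$t=\lfloor\gamma/C_S-s\sqrt\gamma\rfloor$. Some $k\in S$ has
$I_k(P_{x^t})\leq C_S$, and \eqref{eq:kolm} for this $k$ bounds the
probability of the event by $c/s^2$. Since $G\geq0$ when
$\hS=\emptyset$, we obtain $\PP[G\leq-s]\leq c/s^2$. Consequently,
\begin{equation}\label{eq:tail}
\E[G^-]\leq c\qquad\text{and}\qquad
\E[G]\geq\E[\max\{G,-A\}]-c/A\quad\text{for all }A>0.
\end{equation}

\subsection*{Step 2: Passing to a subsequence}
Suppose that the lemma is false. Then there are $\kappa>0$ and a
sequence $M\to\infty$, with input sequences and stopping times depending
on $M$, such that
\begin{equation}\label{eq:contra}
\sqrt\gamma\,\E\big[1/C_{\hS}-\nu(\hS)\big]+\E[G]
\leq\E[\theta_{\hS}]-\kappa.
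\end{equation}
Let $m_S=\lfloor\gamma/C_S+\gamma^{3/4}\rfloor$. Along a subsequence,
for every $S\subseteq\cK$, the probability $\PP[\hS=S]$ converges to
some $p_S$ and the type of $x^{m_S}$ converges to some $P_S$.

The first term in \eqref{eq:contra} is nonnegative and the right-hand
side is bounded. By \eqref{eq:tail}, both that term and $\E|G|$ are
bounded. It follows that
\begin{equation}\label{eq:support}
p_S=0\quad\text{unless }S\in\sB\cup\{\emptyset\},
\end{equation}
and, by Markov's inequality, that
\begin{equation}\label{eq:conc}
\PP[\hS=S,\ \tau>m_S]\to0,\qquad
\PP[\hS=S,\ \tau\leq m_{S'}]\to0\quad\text{if }1/C_{S'}<1/C_S.
\end{equation}
Moreover,
\begin{equation}\label{eq:opttype}
P_S\in\Pi_S\quad\text{whenever }S\neq\emptyset\text{ and }p_S>0.
\end{equation}
Indeed, if $I_k(P_S)<C_S$ for some $k\in S$, then \eqref{eq:kolm} with
$t=m_S$ gives $\PP[\hS=S,\ \tau\leq m_S]=O(1/\gamma)$, and $p_S=0$ by
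\eqref{eq:conc}.

\subsection*{Step 3: The served set does not bias the noise}
Fix $A>0$ and $S\neq\emptyset$ with $p_S>0$. Let
$n_0=\lfloor\gamma/C_S-A\sqrt\gamma\rfloor$, and let $P_0$ be the type
of $x^{n_0}$. Then $P_0\to P_S$. For $k\in S$, put
\begin{equation}\label{eq:Ztilde}
\tilde Z_k=\frac1{\sqrt\gamma}\sum_{i=1}^{n_0}
\Big(\E[\imath_{P_0,k}(x_i;Y_{k,i})]-\imath_{P_0,k}(x_i;Y_{k,i})\Big).
\end{equation}
Since $P_0(x_i)\geq1/n_0$, each term in the sum is $O(\log\gamma)$ by
\eqref{eq:ibound}. The covariance matrix of $\tilde\bZ$ is
$(n_0/\gamma)\mathsf V_S(P_0)$. By the Lindeberg--Feller theorem,
$\tilde\bZ$ converges in law to
$\bZ\sim\mathcal N(\mathbf0,\mathsf V_S(P_S)/C_S)$. We claim that
\begin{equation}\label{eq:condclt}
\text{the law of $\tilde\bZ$ given $\hS=S$ also converges to the law of
$\bZ$.}
\end{equation}
The proof uses two observations.

\emph{(i)} Let $\zeta=\zeta'+\zeta''$ be random vectors that converge in
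law, with $\zeta'\to0$ in probability. Let $E,E'$ be events such that
$E'$ is independent of $\zeta''$, $\PP[E\triangle E']\to0$, and
$\lim\PP[E]>0$. Then the law of $\zeta$ given $E$ has the same limit as
the law of $\zeta$. This holds because
$\E[f(\zeta)1_E]=\E[f(\zeta'')]\PP[E']+o(1)$ for every bounded Lipschitz
function $f$.

\emph{(ii)} Let $k\in S$. Suppose that $S'=\emptyset$, or that (b) holds
and $S'=S\setminus\{k\}$ has $p_{S'}>0$. Then $1/C_{S'}<1/C_S$, by
\eqref{eq:support} and (b), and the contribution of the first $m_{S'}$
terms to $\tilde Z_k$ tends to zero in probability. To see this, let
$u_an_0$ be the number of occurrences of the letter $a$ in
$x^{m_{S'}}$. The variance of the contribution is
\[
\frac{n_0}\gamma\sum_{a:u_a>0}u_a\,
\mathrm{Var}[\imath_{P_0,k}(a;Y_k)\mid X=a].
\]
We have $u_a\leq P_0(a)$ and $u_a\to P_{S'}(a)C_S/C_{S'}$. If this limit
is zero, the term of $a$ is at most $u_a(\log(1/u_a)+c)^2\to0$. If it is
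positive, then $S'\neq\emptyset$, and \eqref{eq:opttype} and (b) give
$W_k(\cdot|a)=P_SW_k=\lim P_0W_k$. Hence $\imath_{P_0,k}(a;y)\to0$
whenever $W_k(y|a)>0$, and the term again tends to zero.

Under (a), we have $S=\cK$. Take $E=\{\hS=\cK\}$ and
$E'=\{\tau>m_\emptyset\}$. By \eqref{eq:support} and \eqref{eq:conc},
$\PP[E\triangle E']\to0$. The event $E'$ depends only on the outputs up
to time $m_\emptyset$, so it is independent of the later terms in
\eqref{eq:Ztilde}. Now (i) and (ii) give \eqref{eq:condclt}.

Under (b), the event $E_k=\{k\in\hS\}$ and the variables $\tau_k$ and
$\tilde Z_k$ are functions of $Y_k^\infty$, and these output sequences
are independent. The law of $\tilde\bZ$ given $\hS=S$ is therefore the
product over $k\in S$ of the laws of $\tilde Z_k$ given $E_k$. The
entries of $\bZ$ are independent as well, so it suffices to treat one
$k\in S$. Let $q_k=\lim\PP[E_k]\geq p_S$. If $q_k=1$, there is nothing
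to prove. Otherwise, $S'=S\setminus\{k\}$ has
$p_{S'}=p_S(1-q_k)/q_k>0$, so (ii) applies. Put
\[
E'=\{\tau_k>m_{S'}\},\qquad
H=\{\hS\setminus\{k\}=S',\ \tau_j\leq m_{S'}\text{ for all }j\neq k\}.
\]
The event $H$ is independent of $Y_k^\infty$. It contains
$\{\hS=S',\ \tau\leq m_{S'}\}$, so $\liminf\PP[H]\geq p_{S'}>0$. Also,
\[
H\cap(E_k\triangle E')\subseteq
\{\hS=S,\ \tau\leq m_{S'}\}\cup\{\hS=S',\ \tau>m_{S'}\}.
\]
By \eqref{eq:conc}, $\PP[H]\,\PP[E_k\triangle E']\to0$, and hence
$\PP[E_k\triangle E']\to0$. Since $E'$ depends only on
$Y_k^{m_{S'}}$, observations (i) and (ii) again give
\eqref{eq:condclt}.

\subsection*{Step 4: The input sequence traces a path}
Keep $A$, $S$, and $n_0$ as in Step~3. Let
$b=\lceil\gamma^{1/3}\rceil$, $n_{-1}=0$, $n_j=n_0+jb$ for $j\geq0$, and
$s_j=(n_j-\gamma/C_S)/\sqrt\gamma$. Let $L$ be the first index with
$s_L\geq A$, so that $L=O(\gamma^{1/6})$. For $0\leq j\leq L$, let $P_j$
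be the type of the block $(x_i:n_{j-1}<i\leq n_j)$. For large $M$, these
blocks generate a measure $Q_k\in\cQ_k$. Write
$\Lambda_k=\Lambda_k^{Q_k}$. Its increment over block $j$ has mean
$(n_j-n_{j-1})I_k(P_j)$ and variance $(n_j-n_{j-1})V_k(P_j)$.

Define $\bz$ by
\[
z_k(s_j)=\frac{\E[\Lambda_k(n_j)]-\gamma}{\sqrt\gamma},
\qquad k\in S,\quad -1\leq j\leq L,
\]
by linear interpolation between these points, and by slope $C_S\one$
outside $[s_{-1},s_L]$. The slope on $[s_{j-1},s_j]$ is
$\bI_S(P_j)\in\cR_S$, and
$\bz(s_{-1})=-\sqrt\gamma\,\one=C_Ss_{-1}\one$. Thus, for each large
$M$, $\bz$ is an $S$-path.

Let $\Omega$ be the event that, for all $k\in S$,
\begin{align}
\Lambda_k(t')&\geq\Lambda_k(t)-3\log\gamma
&&\text{for }0\leq t\leq t'\leq n_L,\label{eq:nodrop}\\
\big|\Lambda_k(t)-\E[\Lambda_k(t)]+\sqrt\gamma\,\tilde Z_k\big|
&\leq\gamma^{1/3}
&&\text{for }n_0\leq t\leq n_L.\label{eq:frozen}
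\end{align}
Since $\E[e^{\Lambda_k(t)-\Lambda_k(t')}]\leq1$, each of the
$O(\gamma^2)$ inequalities in \eqref{eq:nodrop} fails with probability
at most $\gamma^{-3}$. The expression inside the absolute value in
\eqref{eq:frozen} is the centered increment of $\Lambda_k$ from $n_0$ to
$t$. By Kolmogorov's inequality, \eqref{eq:frozen} fails with
probability at most $c(n_L-n_0)\gamma^{-2/3}=O(\gamma^{-1/6})$. Hence
$\PP[\Omega]\to1$.

Let $|s|\leq A$, and let $j\geq0$ be the first index with $s_j\geq s$.
Then $j\leq L$ and $s_j-s\leq b/\sqrt\gamma$. On
$\Omega\cap\{\hS=S,\ G\leq s\}$, each $k\in S$ has $\tau_k\leq n_j$ and
$\Lambda_k(\tau_k)\geq\gamma$. Therefore
\[
\gamma-3\log\gamma\leq\Lambda_k(n_j)
\leq\gamma+\sqrt\gamma\,\big(z_k(s_j)-\tilde Z_k\big)+\gamma^{1/3}.
\]
The slopes of $\bz$ are bounded by $c$, so on this event
\begin{equation}\label{eq:dominate}
\tilde\bZ\leq\bz(s)+c\gamma^{-1/6}\one.
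\end{equation}

\subsection*{Step 5: End of the proof of Lemma~\ref{lem:key}}
Fix $\delta>0$, and let $F$ be the distribution function of the vector
$\bZ$ of Step~3. Convergence in law implies convergence in the
L\'evy--Prokhorov metric. By \eqref{eq:condclt}, for all large $M$ and
simultaneously for all $\bv\in\R^S$,
\[
\PP[\tilde\bZ\leq\bv\mid\hS=S]\leq F(\bv+C_S\delta\one/2)+\delta/2.
\]
Let $\tilde\bz(s)=\bz(s-\delta)+C_S\delta\one$, which is again an
$S$-path. By \eqref{eq:dominate} and $\PP[\Omega]\to1$, for all large
$M$ and all $|s|\leq A$,
\[
\PP[G\leq s\mid\hS=S]\leq F(\bz(s)+C_S\delta\one)+\delta
=\PP[T_{\tilde\bz}-\delta\leq s]+\delta.
\]
For large $A$, it follows that
\begin{align*}
\E[\max\{G,-A\}\mid\hS=S]
&\geq-A+\int_{-A}^A\PP[G>s\mid\hS=S]\,ds\\
&\geq\E[\min\{T_{\tilde\bz}-\delta,A\}]-2A\delta\\
&\geq\theta_S-c/A-(2A+1)\delta.
\end{align*}
The last step is Lemma~\ref{lem:path}, which applies by
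\eqref{eq:opttype} and is uniform in the path. Letting $M\to\infty$ and
then $\delta\to0$, we get
\[
\liminf\E\big[\max\{G,-A\}1\{\hS=S\}\big]\geq p_S(\theta_S-c/A).
\]
This inequality is trivially true if $p_S=0$ or $S=\emptyset$. Sum it
over $S$, apply \eqref{eq:tail}, and let $A\to\infty$. The result is
$\liminf\E[G]\geq\sum_Sp_S\theta_S$, which contradicts
\eqref{eq:contra}. This proves Lemma~\ref{lem:key}.

\subsection*{Step 6: Choice of $\nu$}
Because \eqref{eq:key} and \eqref{eq:tail} are uniform, they remain
valid after averaging over $(U,J)$. From now on, probabilities and
expectations refer to the whole code.

For the joint constraint, take $\nu(S)=1\{S=\cK\}/C$. Assumption (a)
holds for every channel, and \eqref{eq:servedprob} gives
$\PP[\hS=\cK]\geq1-\epsilon-K/\lambda$. Since all $\theta_S$ are
nonnegative, \eqref{eq:key} yields
$\ell\geq(1-\epsilon)(\lambda/C+\theta_\cK\sqrt\lambda)-o(\sqrt\lambda)$,
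as required.

For separate constraints, consider the linear program of minimizing the
cost of a cover. Its value is $1/C$ by Lemma~\ref{lem:cover}. Its dual
maximizes $\sum_k\mu_k$ over $\mu_k\geq0$ subject to
$\sum_{k\in S}\mu_k\leq1/C_S$ for all $S\neq\emptyset$. By the
Goldman--Tucker theorem \cite{GT56}, a linear program with a finite
value has a strictly complementary pair of optimal solutions. Here, this
means that there are an optimal cover $w$ and a dual feasible $\mu$ with
$\sum_k\mu_k=1/C$ such that
\[
w_S>0\iff\sum_{k\in S}\mu_k=\frac1{C_S},\qquad\qquad
\mu_k>0\iff\sum_{S\ni k}w_S=1.
\]
Take $\nu(S)=\sum_{k\in S}\mu_k$, so that $\sB=\{S:w_S>0\}$.

Under Condition~1, assumption (a) holds. Under Condition~2, the
conclusions of Lemma~\ref{lem:cover} hold for every $k$ and every choice
of the maximizers. In particular, $\mu_k>0$ for all $k$. If $k\in S$ and
both $S$ and $S'=S\setminus\{k\}$ belong to $\sB$, then
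$1/C_S-1/C_{S'}=\mu_k>0$. Given $P\in\Pi_S$ and $P'\in\Pi_{S'}$, apply
Lemma~\ref{lem:cover} with $P_S=P$ and $P_{S'}=P'$. It gives
$W_k(\cdot|a)=\bar PW_k=PW_k$ whenever $P'(a)>0$. Thus (b) holds.

Suppose now that, for some $\kappa>0$, a sequence of
$(\ell,M,\epsilon)$-VLSF codes with $M\to\infty$ satisfies
\begin{equation}\label{eq:toogood}
\ell\leq(1-\epsilon)\big(\lambda/C+\Theta_\epsilon\sqrt\lambda\big)
-\kappa\sqrt\lambda.
\end{equation}
Along a subsequence, $\PP[\hS=S]\to\pi_S$ for all $S$. By
\eqref{eq:servedprob}, $\PP[k\in\hS]\geq1-\epsilon-1/\lambda$. Hence the
weights $\pi_S/(1-\epsilon)$, $S\neq\emptyset$, form a cover, and their
sum is at most $1/(1-\epsilon)$. By \eqref{eq:tail},
$\ell\geq\gamma\,\E[1/C_{\hS}]-c\sqrt\gamma$, so \eqref{eq:toogood}
forces this cover to be optimal. Therefore
$\sum_S\pi_S\theta_S\geq(1-\epsilon)\Theta_\epsilon$. In addition,
\[
\E[\nu(\hS)]=\sum_k\mu_k\PP[k\in\hS]\geq(1-\epsilon-1/\lambda)/C.
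\]
Inserting these two bounds in \eqref{eq:key} contradicts
\eqref{eq:toogood}. This proves the lower bound in \eqref{eq:length}.

\section{Proof of Theorem~\ref{thm:main} (achievability)}\label{app:ach}
We first build a code for each set of decoders.

\begin{lemma}\label{lem:subset}
Fix $S\neq\emptyset$ and $\kappa>0$. For all large $M$, with
$\lambda=\log M$, there is a code $\mathscr C_S$ with
$\E[\tau]\leq\lambda/C_S+(\theta_S+\kappa)\sqrt\lambda$ in which, with
probability at least $1-1/\lambda$, all decoders in $S$ are correct.
\end{lemma}
\begin{IEEEproof}
Fix $P\in\Pi_S$, an $S$-path $\bz$, and $\delta>0$. Let
$\tilde\bz(s)=\bz(s-\delta)+C_S\delta\one$. Choose points
$s_0<\dots<s_L$ that include all breakpoints of $\tilde\bz$; the point
$s_0$ may be arbitrarily negative. In this proof, constants may depend
on these choices. Put
\[
\gamma=\lambda+(|\cX|+2)\log\lambda,\qquad
n(s)=\lfloor\gamma/C_S+s\sqrt\gamma\rfloor,\qquad n_j=n(s_j).
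\]
We apply Theorem~\ref{thm:ach} with the following distributions. Let
$P_0$ be a type of length $n_0$ with the same support as $P$ and with
$\|P_0-P\|=O(1/\gamma)$. For $n_{j-1}<t\leq n_j$, let $P^{(t)}=P_j$,
where $P_j$ is fixed so that $\bI_S(P_j)$ dominates the slope of
$\tilde\bz$ on $[s_{j-1},s_j]$. For $t>n_L$, let $P^{(t)}=P$. The
probability that some decoder in $S$ errs is then $O(\lambda^{-2})$.

Mutual information is smooth on the set of distributions with a given
support, so $I_k(P_0)\geq C_S-c/\gamma$ for $k\in S$. Summing over the
pieces of $\tilde\bz$ gives
\begin{equation}\label{eq:mean}
\E[\Lambda_k(n(s))]\geq\gamma+\sqrt\gamma\,\tilde z_k(s)-c
\qquad\text{for all }s\geq s_0,\ k\in S.
\end{equation}
For $s\geq s_0$, the conditional law of $(\Lambda_k(n(s)))_{k\in S}$
given $X^{n_0}$ is the same for all values of $X^{n_0}$. It is the law
of a sum of independent, uniformly bounded vectors. For fixed $s$, only
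$O(\sqrt\gamma)$ of them come after time $n_0$. By the central limit
theorem, the vector with entries
$(\E[\Lambda_k(n(s))]-\Lambda_k(n(s)))/\sqrt\gamma$ converges in law to
$\bZ\sim\mathcal N(\mathbf0,\mathsf V_S(P)/C_S)$.

Let $\bar G=(\bar\tau-\gamma/C_S)/\sqrt\gamma$. If
$\Lambda_k(n(s))\geq\gamma$ for all $k\in S$, then $\bar G\leq s$. Since
$\tilde\bz(s)$ strictly exceeds $\bz(s-\delta)$ in every entry,
\eqref{eq:mean} and the portmanteau theorem give
\[
\liminf\PP[\bar G\leq s]\geq F(\bz(s-\delta))=\PP[T_\bz+\delta\leq s],
\qquad s\geq s_0.
\]
For $s$ above a constant, \eqref{eq:mean} gives
$\E[\Lambda_k(n(s))]-\gamma\geq C_Ss\sqrt\gamma/2$, while
$n(s)\leq cs\gamma$. Hoeffding's inequality then yields
$\PP[\bar G>s]\leq Ke^{-s/c}$, uniformly in large $M$. In particular,
$\E[\bar\tau]<\infty$. By the reverse Fatou lemma,
\[
\limsup\E[\bar G]\leq s_0+\int_{s_0}^\infty\PP[T_\bz+\delta>s]\,ds
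=\E[\max\{T_\bz+\delta,s_0\}].
\]
A suitable choice of $P$, $\bz$, $\delta$, and $s_0$ makes the
right-hand side smaller than $\theta_S+\kappa$. Since
$\gamma=\lambda+O(\log\lambda)$, the lemma follows.
\end{IEEEproof}

Let $w$ attain the minimum in \eqref{eq:Theta}, and let
$q=1/(\epsilon\lambda)$. Using the common randomness, select the set
$\cK$ with probability $q$, and each nonempty set $S$ with additional
probability $(1-q)(1-\epsilon)w_S$. These probabilities sum to at most
one by \eqref{eq:Theta}. If $S$ is selected, use $\mathscr C_S$. If no
set is selected, all decoders stop at time $0$, a device taken from
\cite{PPV11}.

Decoder $k$ is left out with probability at most
$(1-q)\epsilon=\epsilon-1/\lambda$, so its error probability is at most
$\epsilon$. Since $w$ costs $1/C$, the average blocklength is at most
\[
(1-\epsilon)\big(\lambda/C+\Theta_\epsilon\sqrt\lambda\big)
+\kappa\sqrt\lambda+O(1).
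\]
As $\kappa$ is arbitrary, the upper bound in \eqref{eq:length} follows.
With the trivial cover in place of $w$, the same construction meets the
joint constraint and gives the coefficient $\theta_\cK$.

\section{Proof of Proposition~\ref{prop:cond}}\label{app:cond}
\emph{Case 1.} Let $w$ be an optimal cover, define $\bar P$ as in
Lemma~\ref{lem:cover}, and choose $k$ with $I_k(\bar P)=C$. No row of
$W_k$ equals $\bar PW_k$. By the lemma, every $S$ with $w_S>0$ contains
$k$, and hence $\sum_Sw_S=1$. The cover constraints then force
$w_\cK=1$. If $|\cX|=2$ and $P\in\Pi_\cK$, then $I_k(P)>0$ implies that
the two rows of $W_k$ differ and that $P$ has full support. Thus neither
row equals $PW_k$.

\emph{Case 2.} We may assume $K\geq2$. By \eqref{eq:oldcond}, there is a
$d$ with
\[
0\leq\frac1C-\frac1{C_K}<d<\min_{i<K}\frac1{iC_i}.
\]
Let $\mu_i=d$ for $i<K$, and $\mu_K=1/C-(K-1)d>0$. If the largest
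element of $S$ is $i<K$, then
$\sum_{k\in S}\mu_k\leq id<1/C_i\leq1/C_S$. If $K\in S\neq\cK$, then
$\sum_{k\in S}\mu_k\leq1/C-d<1/C_K\leq1/C_S$. A cover that gives
positive weight to a proper subset therefore costs strictly more than
$\sum_Sw_S\sum_{k\in S}\mu_k\geq\sum_k\mu_k=1/C$.

\section{Proof of Proposition~\ref{prop:convex}}\label{app:convex}
The set $\{(t,\bv):t\geq0,\ \bv\in t\cR_S\}$ is a convex cone, and a
Gaussian distribution function is log-concave \cite{Pre73}. Hence the
program is convex.

Given an $S$-path $\bz$, let $t(u)=\min\{s:F(\bz(s))\geq u\}$ be the
quantile function of $T_\bz$. Take $t_j=t(j/N)$ for $j\geq1$, take $t_0$
sufficiently negative, and set $\bv_j=\bz(t_j)$. This point is feasible
because $\cR_S$ is convex. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:path}, its objective value is at most
\[
\int_{1/N}^1t(u)\,du=\E[T_\bz]-\int_0^{1/N}t(u)\,du
\leq\E[T_\bz]+\frac c{\sqrt N}.
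\]

Conversely, given a feasible point, interpolate the points $(t_j,\bv_j)$
linearly and extend with slope $C_S\one$ on both sides. This is an
$S$-path $\bz$ with $\PP[T_\bz\leq t_j]\geq j/N$. Therefore
\[
\E[\min\{T_\bz,A\}]\leq\frac1N\sum_{j=1}^{N-1}t_j+\frac AN.
\]
Lemma~\ref{lem:path} with $A=\sqrt N$ completes the proof.

\section{Proof of Proposition~\ref{prop:compare}}\label{app:compare}
Write $\bI=\bI_\cK$ and $\sigma_k=\sqrt{V_k/C}$, so that
$F(\bz)=\prod_k\Phi(z_k/\sigma_k)$. Let $\cL\subseteq\R^K$ be the range
of the linear map $\nabla\bI=(\nabla I_k)_k$. It is orthogonal to $\be$.
For a curve $\bz$, put
\[
\cJ(\bz)=\int_{-\infty}^\infty\big(1\{s>0\}-F(\bz(s))\big)\,ds,
\]
which equals $\E[T_\bz]$ when $\bz$ is a path. We shall use the identity
\begin{equation}\label{eq:Iexp}
I_k(P)=C+\nabla I_k(P-P^*)-D(PW_k\|P^*W_k).
\end{equation}
It shows that every $\cK$-path satisfies $\bz(s)\in\mathcal H_s$, where
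$\mathcal H_s=Cs\one+\cL-[0,\infty)^K$. This set is closed and convex,
and $\langle\be,\cdot\rangle\leq Cs$ on it. In particular,
\begin{equation}\label{eq:Fdom}
F\leq\PP[\langle\be,\bZ\rangle\leq Cs]\quad\text{on }\mathcal H_s.
\end{equation}
Since $\be$ is positive, $\mathcal H_s\cap\{F\geq u\}$ is compact for
every $u>0$. The function $F$ is strictly log-concave and strictly
increasing in each entry. It therefore has a unique maximizer
$\bz_{\mathrm c}(s)$ on $\mathcal H_s$, and this maximizer lies in
$Cs\one+\cL$.

The function $\mathbf l\mapsto\E[\max_k(Z_k-l_k)]$ is at least
$\max_k(-l_k)$, so it attains its minimum over $\cL$ at some
$\mathbf l=\nabla\bI(\bv_{\mathrm a})$. Put
$\bz_{\mathrm a}(s)=Cs\one+\mathbf l$. This line minimizes $\cJ$ among
all lines $Cs\one+\mathbf l'$ with $\mathbf l'\in\cL$. Rescaling
\eqref{eq:Xa} and \eqref{eq:Xc} gives
\[
\Xa=\sqrt{C^3/V}\,\cJ(\bz_{\mathrm a}),\qquad
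\Xc=\sqrt{C^3/V}\,\cJ(\bz_{\mathrm c}).
\]

\emph{The lower bound and part 2.} Every path satisfies
$F(\bz(s))\leq F(\bz_{\mathrm c}(s))$, so $\Xi\geq\Xc$. Suppose that
$\Xi=\Xc$. Then there are paths $\bz_n$ for which the nonnegative
functions $F(\bz_{\mathrm c}(s))-F(\bz_n(s))$ tend to zero in $L^1$ and,
after passing to a subsequence, almost everywhere. By compactness and
the uniqueness of the maximizer, $\bz_n(s)\to\bz_{\mathrm c}(s)$ for
almost all $s$.

For two such points $s<s'$, the vector
$\br=(\bz_{\mathrm c}(s')-\bz_{\mathrm c}(s))/(s'-s)$ belongs to
$\cR_\cK$ and satisfies $\langle\be,\br\rangle=C$. Choose $P$ with
$\br\leq\bI(P)$. By \eqref{eq:Iexp},
$\sum_k\eta_kD(PW_k\|P^*W_k)\leq0$. Under the hypothesis of part~2, this
gives $P=P^*$ and hence $\br=C\one$. Thus $\bz_{\mathrm c}$ agrees
almost everywhere with a line $Cs\one+\mathbf l'$, $\mathbf l'\in\cL$,
and $\Xc\geq\Xa$. This proves part~2.

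\emph{The upper bound and part 1.} Let $\bv(s)$ be a continuous,
piecewise linear curve of zero-sum vectors in $\R^\cX$, with finitely
many pieces. Assume that it vanishes for very negative $s$, that it is
constant for large $s$, and that its derivative $\dot\bv$ is small
enough for $P^*+\dot\bv(s)$ to be a distribution. Since $P^*$ has full
support, $D(PW_k\|P^*W_k)\leq c_0\|P-P^*\|^2$ for some constant $c_0$.
Let $\Delta=(c_0/C)\int\|\dot\bv\|^2ds$, and let $\bz$ be the path with
slope $\bI(P^*+\dot\bv(s-\Delta))$ at time $s$. By \eqref{eq:Iexp},
$\bz(s+\Delta)\geq Cs\one+\nabla\bI(\bv(s))$. Hence
\begin{equation}\label{eq:steer}
\theta_\cK\leq\cJ\big(s\mapsto Cs\one+\nabla\bI(\bv(s))\big)
+\frac{c_0}C\int\|\dot\bv\|^2ds.
\end{equation}

Take $\bv(s)=\chi_R(s)\bv_{\mathrm a}+\delta\varphi(s)\mathbf u$. Here
$\mathbf u$ is a zero-sum vector, $\varphi$ is continuous and piecewise
linear with compact support, and $|\delta|$ is small. The function
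$\chi_R$ is $0$ up to $-2R$, is $1$ from $-R$ on, and is linear in
between. Let $R\to\infty$ in \eqref{eq:steer}, using \eqref{eq:Fdom} to
control the range $s<-R$. We obtain
\begin{align*}
\theta_\cK&\leq
\cJ\big(\bz_{\mathrm a}+\delta\varphi\,\nabla\bI(\mathbf u)\big)
+O(\delta^2)\\
&=\cJ(\bz_{\mathrm a})-\delta\int\varphi(s)\,
\big\langle\nabla F(\bz_{\mathrm a}(s)),\nabla\bI(\mathbf u)\big\rangle\,ds
+O(\delta^2).
\end{align*}
The choice $\delta=0$ gives $\Xi\leq\Xa$. If $\Xi=\Xa$, the integral
must vanish for all $\varphi$ and $\mathbf u$, since $\delta$ may have
either sign. Thus
\begin{equation}\label{eq:stationary}
\nabla F(\bz_{\mathrm a}(s))\perp\cL\qquad\text{for all }s.
\end{equation}
By log-concavity, $\bz_{\mathrm a}(s)$ then maximizes $F$ on
$Cs\one+\cL$. Hence $\bz_{\mathrm a}=\bz_{\mathrm c}$ and $\Xa=\Xc$.
This proves part~1.

\emph{Part 3.} If $\Xc=\Xa$, then $\Xi=\Xa$, so \eqref{eq:stationary}
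holds. Here $\cL$ is the whole line orthogonal to $\be$. With
$\psi=\phi/\Phi$, this gives
\[
\frac1{\eta_1\sigma_1}\,\psi\Big(\frac{Cs+l_1}{\sigma_1}\Big)
=\frac1{\eta_2\sigma_2}\,\psi\Big(\frac{Cs+l_2}{\sigma_2}\Big)
\qquad\text{for all }s.
\]
As $u\to\infty$, $\log\psi(u)=-u^2/2-\log\sqrt{2\pi}+o(1)$. Taking
logarithms and comparing the coefficients of $s^2$, $s$, and $1$ yields
in turn $\sigma_1=\sigma_2$, $l_1=l_2$, and $\eta_1=\eta_2$.

\section{Basic Lemmas}
\begin{lemma}\label{lem:path}
For all $S\neq\emptyset$, all $P\in\Pi_S$, and all $S$-paths $\bz$, we
have $\E[(T_\bz^-)^2]\leq c$ and $0\leq\theta_S(P)\leq c$. If $|S|=1$,
then $\theta_S(P)=0$. Moreover,
\[
\E[\min\{T_\bz,A\}]\geq\theta_S(P)-c/A\qquad\text{for all }A\geq c.
\]
\end{lemma}
\begin{IEEEproof}
The convex set $\cR_S$ does not meet the open orthant
$\{\br:\min_kr_k>C_S\}$. A separating hyperplane gives a probability
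vector $\be$ with $\langle\be,\br\rangle\leq C_S$ on $\cR_S$. Hence
$\langle\be,\bz(s)\rangle\leq C_Ss$ for all $s$, and
$T_\bz\geq\langle\be,\bZ\rangle/C_S$. This bounds $\E[(T_\bz^-)^2]$ and
shows that $\theta_S(P)\geq0$. The path $C_Ss\one$ gives
$\theta_S(P)\leq\E[\max_kZ_k]/C_S$, which is at most $c$ and is zero if
$|S|=1$.

For the last claim, we may assume that
$\E[\min\{T_\bz,A\}]\leq\theta_S(P)$. Then
$A\,\PP[T_\bz>A]\leq\theta_S(P)+\E[T_\bz^-]\leq c$. Thus
$\PP[Z_k>z_k(A)]\leq c/A$ for each $k\in S$, and for large $A$ this
forces $z_k(A)\geq0$. Let $\sigma_k^2$ be the variance of $Z_k$. The
inequality $1-\Phi(u+v)\leq(1-\Phi(u))e^{-v^2/2}$, valid for $u,v\geq0$,
implies
\[
\E[(Z_k-z_k(A))^+]\leq2\sigma_k\,\PP[Z_k>z_k(A)]\leq c/A,
\]
and this is also true when $\sigma_k=0$. Let $\hat\bz$ follow $\bz$ up
to time $A$ and have slope $C_S\one$ afterwards. It is an $S$-path, and
\[
T_{\hat\bz}=\min\{T_\bz,A\}+\max_{k\in S}(Z_k-z_k(A))^+/C_S.
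\]
Taking expectations gives
$\theta_S(P)\leq\E[\min\{T_\bz,A\}]+c/A$.
\end{IEEEproof}

\begin{lemma}\label{lem:cover}
Every cover costs at least $1/C$. Let $w$ be an optimal cover, choose
any $P_S\in\Pi_S$ for each $S\neq\emptyset$, and let
$\bar P=\sum_S(Cw_S/C_S)P_S$. Then $\bar P\in\Pi_\cK$, and every $k$
with $I_k(\bar P)=C$ has the following properties:
\begin{enumerate}
\item $\sum_{S\ni k}w_S=1$;
\item $P_SW_k=\bar PW_k$ whenever $w_S>0$;
\item $W_k(\cdot|a)=\bar PW_k$ whenever $w_S>0$, $k\notin S$, and
$P_S(a)>0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For a cover of cost $\Gamma$, let $\alpha_S=w_S/(\Gamma C_S)$ and
$\bar P=\sum_S\alpha_SP_S$. For every $k$,
\[
I_k(\bar P)=\sum_S\alpha_S\big[I_k(P_S)+D(P_SW_k\|\bar PW_k)\big]
\geq\sum_{S\ni k}\alpha_SC_S=\frac1\Gamma\sum_{S\ni k}w_S
\geq\frac1\Gamma.
\]
Hence $\Gamma\geq1/C$, and $\bar P\in\Pi_\cK$ if $\Gamma=1/C$. If in
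addition $I_k(\bar P)=C$, both inequalities are equalities. This gives
properties 1 and 2. It also gives $I_k(P_S)=0$ when $w_S>0$ and
$k\notin S$. In that case $W_k(\cdot|a)=P_SW_k$ for all $a$ with
$P_S(a)>0$, and property~3 follows from property~2.
\end{IEEEproof}

\end{document}
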